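\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\DeclareMathOperator*{\Res}{Res}

\title{A cubic identity in the Gromov-Witten theory of an elliptic orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Kaszian, and Rolen showed that the coefficient $c_Z$ of the open Gromov-Witten potential of $\mathbb P^1_{2,3,6}$ is a higher depth mock modular form. They did so by completing an indefinite theta function of signature $(1,3)$. We give a short proof which uses neither that completion nor generalized error functions. One application of the residue theorem to a product of two Appell functions shows that $c_Z$ is, up to a power of $q$, a cubic polynomial with modular coefficients in the mock modular form of Mathieu moonshine. The completion of $c_Z$, its transformation law under $\SL_2(\Z)$, and its shadow all follow explicitly from this identity.
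\end{abstract}

\maketitle

\section{Introduction and statement of results}

The open Gromov-Witten potential of an elliptic orbifold was constructed by Cho, Hong, and Lau \cite{CHL}. It is a polynomial whose coefficients are $q$-series counting polygons in the plane. For the orbifold $\mathbb P^1_{2,3,6}$, Cho, Hong, Kim, and Lau \cite{CHKL} found it to be
\begin{equation}\label{W}
W=q^{\frac18}X^2-q^{\frac1{48}}XYZ+c_YY^3+c_{YZ2}Y^2Z^2+c_{YZ4}YZ^4+c_ZZ^6,
\end{equation}
where $q:=e^{2\pi i\tau}$ with $\tau\in\HH$ and the coefficients are explicit series. Lau and Zhou \cite{LZ} expressed the potentials of the other three elliptic orbifolds through modular forms, and left open how \eqref{W} transforms. Bringmann, Rolen, and Zwegers \cite{BRZ} settled this for $c_Y$, $c_{YZ2}$, and $c_{YZ4}$. The remaining coefficient $c_Z$ is a fourfold sum, recalled in \eqref{cz} below. It is the subject of Theorem 1.1 of \cite{BKR}.

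\begin{theorem*}[Bringmann, Kaszian, Rolen]
The coefficient $c_Z$ is a mock modular form of higher depth.
\end{theorem*}

Such statements about \eqref{W} are understood up to rational powers of $q$; for instance $c_Y=-q^{1/16}\eta^3$, with $\eta$ the Dedekind eta function. The substitution $(X,Y,Z)\mapsto(q^{-1/16}X,q^{-1/48}Y,q^{1/16}Z)$ removes these powers. It turns the first three terms of $W$ into $X^2-XYZ-\eta^3Y^3$, and it turns $c_Z$ into
\[
C(\tau):=q^{\frac38}c_Z(\tau)=q^{\frac34}\left(1+5q+3q^2+16q^3+\cdots\right).
\]

The proof in \cite{BKR} splits $c_Z$ into three indefinite theta series, one of which has signature $(1,3)$. Following ideas of Alexandrov, Banerjee, Manschot, and Pioline \cite{ABMP}, that series is completed with triple error integrals and their degenerate limits. One then has to verify the differential equation of Vign\'eras \cite{Vi} and the convergence of the completed series. This method was developed for arbitrary signature by Nazaroglu \cite{Na} and by Funke and Kudla \cite{FK}, among others. Bringmann, Kaszian, and Zhou \cite{BKZ2} extended it to a large class of counting functions of convex polygons.

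In this paper we instead evaluate $c_Z$ in closed form. Let $E_4$ and $E_6$ be the Eisenstein series with constant term $1$, and let
\[
H(\tau)=2q^{-\frac18}\left(-1+45q+231q^2+770q^3+2277q^4+\cdots\right)
\]
be the weight $\frac12$ mock modular form of Mathieu moonshine \cite{EOT}. This function and its completion $\widehat H$ are defined in \eqref{defH}. Set
\[
P(T):=\frac1{24^3}\left(\eta^3\,T^3-12\frac{E_4}{\eta^3}\,T-16\frac{E_6}{\eta^6}\right).
\]

\begin{theorem}\label{identity}
We have $q^{\frac38}c_Z=P(H)$.
\end{theorem}

The theorem of Bringmann, Kaszian, and Rolen follows at once, in the following explicit form. Here $v:=\im(\tau)$, and $L:=-2iv^2\frac{\partial}{\partial\overline\tau}$ is the lowering operator.

\begin{theorem}\label{main}
The function $C=q^{\frac38}c_Z$ is a mock modular form of weight $3$ and depth $3$ for $\SL_2(\Z)$. Its completion $\widehat C:=P(\widehat H)$ satisfies
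\[
\widehat C(\tau+1)=-i\,\widehat C(\tau),\qquad
\widehat C\left(-\frac1\tau\right)=-i\tau^3\,\widehat C(\tau),\qquad
L\big(\widehat C\big)=-12\sqrt2\,v^{\frac32}\,\overline{\eta^3}\,P'\big(\widehat H\big).
\]
\end{theorem}

\begin{remark}
Besides classical facts about theta functions and elliptic functions, the proof uses only the basic properties of the function $\mu$ from the first chapter of Zwegers' thesis \cite{Zw}. The only non-holomorphic input is thus of depth one.
\end{remark}

The earlier work closest to our approach is \cite{BRZ}, where a sum of signature $(1,2)$ is expressed through $\mu$ and a product of two copies of $\mu$. The link between polygon counts and Appell functions goes back to Polishchuk \cite{Po}, and trapezoids and pentagons are treated in this way in \cite{BKZ1}. The shape of Theorem \ref{identity} was suggested by the computer check in \cite{CHKL} that the curve $W=0$ has $j$-invariant $j(\tau)$; we neither use nor prove that statement. Summing residues over a period strip is also a classical device. The step which appears to be new is to apply it to a product of two Appell functions based at a zero of $w\mapsto\mu(w,w)$. At such a point all unwanted terms vanish, and Theorem \ref{identity} becomes the differential equation of the Weierstrass $\wp$-function.

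Section 2 collects the results that we quote and the definition of depth. Section 3 introduces $H$. In Section 4, we write $c_Z$ as a sum over a single index. In Section 5, we recognize its terms as residues and deduce both theorems.

\section{Appell functions and mock modular forms}

\subsection{Classical functions}
We write $\zeta:=e^{2\pi iz}$ and $\Lambda:=\Z\tau+\Z$. Fractional powers are given by $q^\alpha:=e^{2\pi i\alpha\tau}$ and $\zeta^\alpha:=e^{2\pi i\alpha z}$, and we often omit $\tau$ from the notation. The multiplier $\nu$ of $\eta(\tau):=q^{1/24}\prod_{n\ge1}(1-q^n)$ is defined by $\eta(\gamma\tau)=\nu(\gamma)(c\tau+d)^{1/2}\eta(\tau)$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$. The theta function
\[
\vartheta(z):=\sum_{n\in\frac12+\Z}q^{\frac{n^2}2}e^{2\pi in\left(z+\frac12\right)}
\]
vanishes exactly on $\Lambda$, and Jacobi's identity reads
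\begin{equation}\label{jacobi}
-\frac{\vartheta'(0)}{2\pi}=\sum_{n\in\frac12+\Z}(-1)^{n-\frac12}\,n\,q^{\frac{n^2}2}=\eta^3.
\end{equation}

The Weierstrass function $\wp(z)=z^{-2}+O(z^2)$ of $\Lambda$ takes every complex value, and its values at the three half-periods add up to $0$. For $w\notin\Lambda$, the zeros of $\wp(z)-\wp(w)$ modulo $\Lambda$ are $w$ and $-w$, listed with multiplicity. Moreover, $\wp(\frac z{c\tau+d};\gamma\tau)=(c\tau+d)^2\wp(z;\tau)$ and
\begin{equation}\label{ode}
\wp'(z)^2=4\wp(z)^3-\frac{4\pi^4}3E_4\,\wp(z)-\frac{8\pi^6}{27}E_6.
\end{equation}

\subsection{Results of Zwegers}
For $z_1,z_2\in\C\setminus\Lambda$, let
\[
\mu(z_1,z_2):=\frac{e^{\pi iz_1}}{\vartheta(z_2)}\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(n+1)}2}e^{2\pi inz_2}}{1-e^{2\pi iz_1}q^n}.
\]
This function is holomorphic, and as a function of $z_1$ it has simple poles on $\Lambda$. We need its completion only for $z_1=z_2$. With $E(x):=2\int_0^xe^{-\pi t^2}dt$, put
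\[
R(\tau):=\sum_{n\in\frac12+\Z}\left(\sgn(n)-E\left(n\sqrt{2v}\right)\right)(-1)^{n-\frac12}q^{-\frac{n^2}2}.
\]
The following statements are contained in Proposition 1.4 and Theorem 1.11 of \cite{Zw}.

\begin{theorem}[Zwegers]\label{zwegers}
Whenever the arguments of $\mu$ lie outside $\Lambda$, the following hold.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $\mu(z_1,z_2)=\mu(z_2,z_1)=\mu(-z_1,-z_2)=-\mu(z_1+1,z_2)=\mu(z_1+\tau,z_2+\tau)$.
\item We have $\mu(z+w+\tau,w)=-q^{\frac12}\zeta\,\mu(z+w,w)-iq^{\frac38}\zeta^{\frac12}$.
\item For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, the function $\widehat\mu(w,w;\tau):=\mu(w,w;\tau)+\frac i2R(\tau)$ satisfies
\[
\widehat\mu\left(\frac w{c\tau+d},\frac w{c\tau+d};\gamma\tau\right)=\nu(\gamma)^{-3}(c\tau+d)^{\frac12}\,\widehat\mu(w,w;\tau).
\]
\end{enumerate}
\end{theorem}

\subsection{Mock modular forms of higher depth}
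Suppose that $\widehat h(\tau)=h^*(\tau,\overline\tau)$, where $h^*$ is holomorphic on $\HH\times(-\HH)$. Then $h^*$ is determined by $\widehat h$. The \emph{holomorphic part} of $\widehat h$ is $h(\tau):=\lim_{t\to\infty}h^*(\tau,-it)$, provided that this limit exists. For series such as $R$, this is the usual rule of replacing each error function by the sign to which it tends. The next definition is due to Zagier and Zwegers; see Definition 1.1 of \cite{BKZ2}. We allow multipliers throughout.

\begin{definition}\label{depth}
A mock modular form of depth $0$ is a holomorphic modular form, and it is its own completion. For $d\ge1$, a \emph{mock modular form of weight $k$ and depth $d$} is the holomorphic part of a real-analytic function $\widehat h$, its \emph{completion}, which transforms like a modular form of weight $k$ and for which $L(\widehat h)$ is a finite sum
\[
L\big(\widehat h\big)=\sum_jv^{\kappa_j}\,\overline{g_j}\,\widehat h_j.
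\]
Here $g_j$ is a holomorphic modular form of weight $\kappa_j$, and $\widehat h_j$ is the completion of a mock modular form of weight $k-2+\kappa_j$ and depth $d-1$.
\end{definition}

\section{The function $H$ as a building block}

Define
\begin{equation}\label{defH}
H:=-8i\sum_{\omega\in\left\{\frac12,\frac\tau2,\frac{1+\tau}2\right\}}\mu(\omega,\omega),\qquad \widehat H:=H+12R.
\end{equation}
The following properties are well known from the study of the elliptic genus of K3 surfaces (see \cite{DMZ,EH}). We prove them in order to fix the constants.

\begin{lemma}\label{lemH}
The functions $H$ and $\widehat H$ have the following properties.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For all $w\in\C\setminus\Lambda$, we have
\[
24i\,\mu(w,w)=\frac{6\wp(w)}{\pi^2\eta^3}-H.
\]
\item The function $\widehat H$ transforms under $\SL_2(\Z)$ with weight $\frac12$ and multiplier $\nu^{-3}$.
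\item The holomorphic part of $\widehat H$ is $H$, and $L(\widehat H)=-12\sqrt2\,v^{\frac32}\,\overline{\eta^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{zwegers} (1), the function $w\mapsto\mu(w,w)$ is even and elliptic. Its poles lie in $\Lambda$, and by \eqref{jacobi} its leading term at $0$ is $(4\pi^2i\eta^3w^2)^{-1}$. Hence $\frac{6\wp(w)}{\pi^2\eta^3}-24i\mu(w,w)$ has no poles and is independent of $w$. Averaging over the three half-periods shows that it equals $H$.

(2) By (1), we have $\widehat H=\frac{6\wp(w)}{\pi^2\eta^3}-24i\widehat\mu(w,w)$ for every $w\notin\Lambda$. Under $(w,\tau)\mapsto(\frac w{c\tau+d},\gamma\tau)$, both terms are multiplied by $\nu(\gamma)^{-3}(c\tau+d)^{1/2}$.

(3) For $n\ne0$, we have $\sgn(n)-E(n\sqrt{2v})=n\int_{2v}^\infty t^{-1/2}e^{-\pi n^2t}dt$. Summing with \eqref{jacobi} and substituting $s=it-\tau$ gives
\[
R(\tau)=-i\int_{-\overline\tau}^{i\infty}\frac{\eta(s)^3}{\sqrt{-i(s+\tau)}}\,ds.
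\]
This integral is holomorphic in $\tau$ and $\overline\tau$ regarded as independent variables, and it tends to $0$ as $\overline\tau\to-i\infty$. Its derivative with respect to $\overline\tau$ is $-i(2v)^{-1/2}\,\overline{\eta(\tau)^3}$. Both claims follow.
\end{proof}

\section{The explicit Gromov-Witten potential and a simplification of $c_Z$}

We take the series $c_Z$ of \cite{CHKL,LZ} in the form given in Section 4 of \cite{BKR}, namely
\begin{equation}\label{cz}
c_Z:=q^{-\frac58}\sum_{j\in\{1,2,3,6\}}\frac1j\sum_{(n,a,b,c)\in T_j}(-1)^{n+a+b+c}(6n-2a-2b-2c+6)\,q^{A},
\end{equation}
where $A:=\binom{n+2}2-\binom{a+1}2-\binom{b+1}2-\binom{c+1}2$. With $k:=n-a-b-c$, the set $T_j$ consists of those $(n,a,b,c)\in\N_0^4$ which satisfy
\begin{align*}
T_1&:\ k>0,\text{ and } a<\min(b,c)\text{ or }a=c<b; & T_3&:\ k>0\text{ and }a=b=c;\\
T_2&:\ k=0,\text{ and } a<\min(b,c)\text{ or }a=c<b; & T_6&:\ k=0\text{ and }a=b=c.
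\end{align*}
To simplify \eqref{cz}, we define, for $r\in\N_0$,
\[
K(z):=\frac{1+\zeta}{1-\zeta},\qquad
t_r(z):=\sum_{\substack{\ell\in\frac12+\Z\\0<\ell<r}}(-1)^{r-\ell-\frac12}\,q^{\frac{r^2-\ell^2}2}\,\zeta^{r-\ell}.
\]

\begin{lemma}\label{single}
We have
\[
2\pi i\,C=\sum_{r\ge1}\left[\frac{d}{dz}\Big(K(z+r\tau)\,t_r(z)^2\Big)\right]_{z=0}.
\]
\end{lemma}

\begin{proof}
In terms of $k$, the summand in \eqref{cz} is $(-1)^k(6k+4(a+b+c)+6)q^A$, with
\[
A=\frac{k^2+3k}2+(k+1)(a+b+c)+ab+ac+bc+1.
\]
It is symmetric in $a,b,c$. Since $A>k+a+b+c$, the sums below converge absolutely.

A non-constant triple has exactly one cyclic shift with $a<\min(b,c)$ or $a=c<b$. Indeed, if its minimum occurs once it has to come first, and otherwise its maximum has to come second. Taking the weights $\frac1j$ into account, we obtain
\[
C=\frac16\sum_{k,a,b,c\ge0}\varepsilon_k(-1)^k\big(6k+4(a+b+c)+6\big)q^{A-\frac14}
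=\sum_{k,a,b,c\ge0}\varepsilon_k(-1)^k(k+b+c+1)q^{A-\frac14},
\]
where $\varepsilon_0:=1$ and $\varepsilon_k:=2$ for $k>0$. In the second step we used the symmetry to replace $4(a+b+c)$ by $6(b+c)$. Now substitute
\[
\ell_1=a+\tfrac12,\qquad \ell_2=a+k+\tfrac12,\qquad m_1=a+b+k+1,\qquad m_2=a+c+k+1.
\]
The new variables run through all $\ell_1,\ell_2\in\frac12+\Z$ and $m_1,m_2\in\N$ with $0<\ell_1\le\ell_2<\min(m_1,m_2)$, and
\[
k+b+c+1=m_1+m_2-\ell_1-\ell_2,\qquad A-\frac14=m_1m_2-\frac{\ell_1^2+\ell_2^2}2.
\]
Dropping the condition $\ell_1\le\ell_2$ accounts for the factor $\varepsilon_k$, so that
\begin{equation}\label{hexagon}
C=\sum_{m_1,m_2\ge1}\ \sum_{\substack{\ell_1,\ell_2\in\frac12+\Z\\0<\ell_1,\ell_2<\min(m_1,m_2)}}(-1)^{\ell_1-\ell_2}(m_1+m_2-\ell_1-\ell_2)\,q^{m_1m_2-\frac{\ell_1^2+\ell_2^2}2}.
\end{equation}
Finally, for $r\ge1$ and $z$ near $0$, we have
\[
\sum_{\min(m_1,m_2)=r}q^{m_1m_2}\zeta^{m_1+m_2}=q^{r^2}\zeta^{2r}\bigg(1+2\sum_{j\ge1}(q^r\zeta)^j\bigg)=q^{r^2}\zeta^{2r}K(z+r\tau),
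\]
and therefore
\[
K(z+r\tau)\,t_r(z)^2=\sum_{\min(m_1,m_2)=r}\ \sum_{0<\ell_1,\ell_2<r}(-1)^{\ell_1-\ell_2}q^{m_1m_2-\frac{\ell_1^2+\ell_2^2}2}\zeta^{m_1+m_2-\ell_1-\ell_2}.
\]
Differentiating at $z=0$ and summing over $r$ gives $2\pi i$ times \eqref{hexagon}.
\end{proof}

\begin{remark}
The sum \eqref{hexagon} counts hexagons, obtained from a parallelogram with sides $m_1,m_2$ by cutting off equilateral triangles with sides $\ell_1,\ell_2$ at opposite corners. The lemma divides each hexagon into two trapezoids, counted by $t_r$, and a parallelogram, counted by $K$.
\end{remark}

\section{A residue computation and the proofs of Theorems \ref{identity} and \ref{main}}

Fix $\tau\in\HH$, and choose $w\in\C\setminus\Lambda$ such that
\begin{equation}\label{choice}
\wp(w)=\frac{\pi^2}6\eta^3H.
\end{equation}
By Lemma \ref{lemH} (1), this means that $\mu(w,w)=0$. The way in which $w$ depends on $\tau$ plays no role.

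\begin{proposition}\label{square}
With this choice of $w$, we have
\[
C=\frac{\wp'(w)^2}{256\pi^6\eta^6}.
\]
\end{proposition}

\begin{proof}
Let $f_\pm(z):=i\mu(z\pm w,\pm w)$. Theorem \ref{zwegers} (1) gives $f_-(z)=f_+(-z)$ and $f_\pm(z+1)=-f_\pm(z)$. Since $f_+(0)=0$, we have
\begin{equation}\label{taylor}
f_\pm(z)=\pm\lambda z+O\left(z^2\right),\qquad\text{where}\qquad\lambda:=f_+'(0)=\frac{\wp'(w)}{8\pi^2\eta^3}.
\end{equation}
To see the last equality, note that $\mu$ is symmetric. Hence $2f_+'(0)$ is the derivative of $z\mapsto i\mu(z,z)$ at $z=w$, which is given by Lemma \ref{lemH} (1).

Next, Theorem \ref{zwegers} (2) reads $f_\pm(z+\tau)=q^{3/8}\zeta^{1/2}-q^{1/2}\zeta f_\pm(z)$. On the other hand, $t_0=0$, and separating the term $\ell=r+\frac12$ shows that $t_{r+1}(z)=q^{r/2+3/8}\zeta^{1/2}-q^{r+1/2}\zeta\,t_r(z)$. By induction,
\begin{equation}\label{shift}
f_\pm(z+r\tau)=t_r(z)+(-1)^rq^{\frac{r^2}2}\zeta^rf_\pm(z)\qquad(r\in\N_0).
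\end{equation}

We now sum the residues of
\[
\Phi(z):=K(z)\big(\wp(z)-\wp(w)\big)f_+(z)f_-(z).
\]
This function is odd and has period $1$. The simple poles of $f_\pm$ on $\mp w+\Lambda$ are cancelled by the zeros of $\wp(z)-\wp(w)$, which are double if $2w\in\Lambda$. Thus $\Phi$ is holomorphic on the cylinder $\C/\Z$ away from the points $r\tau$ with $r\in\Z$.

From $K(z)=-\frac1{\pi iz}+O(z)$ and \eqref{taylor}, we get
\[
\Res_{z=0}\Phi(z)=\frac{\lambda^2}{\pi i}.
\]
Let $r\ge1$. By \eqref{taylor}, both $f_+(z)+f_-(z)$ and $f_+(z)f_-(z)$ are $O(z^2)$ as $z\to0$, so \eqref{shift} yields
\[
f_+(z+r\tau)f_-(z+r\tau)=t_r(z)^2+O\left(z^2\right).
\]
Since $\wp(z+r\tau)-\wp(w)=z^{-2}+O(1)$ and $\Phi$ is odd, it follows that
\[
\Res_{z=-r\tau}\Phi(z)=\Res_{z=r\tau}\Phi(z)=\left[\frac d{dz}\Big(K(z+r\tau)\,t_r(z)^2\Big)\right]_{z=0}.
\]
By Lemma \ref{single}, the sum of all residues of $\Phi$ on $\C/\Z$ is therefore $\frac{\lambda^2}{\pi i}+4\pi iC$.

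We claim that this sum is $0$. Choose $\delta\in(0,v)$ such that $f_+$ and $f_-$ have no pole on the segment $I:=[i\delta,1+i\delta]$. On $I$ we have $|\zeta|<1$, and hence $|t_r(z)|\le r|q|^{r/4}$, because $r^2-\ell^2\ge\frac r2$ in each of the $r$ terms. By \eqref{shift}, $f_\pm(z+r\tau)\to0$ uniformly on $I$ as $r\to\infty$, while $K(z+r\tau)$ and $\wp(z+r\tau)$ stay bounded. So the integral of $\Phi$ over the circle $\im(z)=rv+\delta$ in $\C/\Z$ tends to $0$. As $\Phi$ is odd, the same holds for the circle $\im(z)=-rv-\delta$. The residue theorem for the region between these circles proves the claim.

Thus $C=\frac{\lambda^2}{4\pi^2}$, and we conclude by inserting the value of $\lambda$ from \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
By \eqref{ode} and \eqref{choice},
\[
\wp'(w)^2=\frac{\pi^6}{54}\left(\eta^9H^3-12E_4\,\eta^3H-16E_6\right).
\]
Since $54\cdot256=24^3$, Proposition \ref{square} gives $C=P(H)$.
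\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0\le j\le3$, let $\widehat C_j:=P^{(j)}(\widehat H)$, where $P^{(j)}$ is the $j$-th derivative with respect to $T$. By Lemma \ref{lemH} (2), each of the three terms of $\widehat C_0=\widehat C$ transforms with weight $3$ and multiplier $\nu^{-6}$. As $\eta(\tau+1)^6=i\eta(\tau)^6$ and $\eta(-\frac1\tau)^6=i\tau^3\eta(\tau)^6$, this gives the two stated transformation laws. Each differentiation removes one factor $\widehat H$, so $\widehat C_j$ transforms with weight $3-\frac j2$ and multiplier $\nu^{3j-6}$.

By Lemma \ref{lemH} (3) and the chain rule, $\widehat C_j$ has holomorphic part $P^{(j)}(H)$, and
\[
L\big(\widehat C_j\big)=-12\sqrt2\,v^{\frac32}\,\overline{\eta^3}\,\widehat C_{j+1}\qquad(0\le j\le2).
\]
Moreover, $\widehat C_3=\frac{6}{24^3}\eta^3$ is a holomorphic modular form. Applying Definition \ref{depth} for $j=2,1,0$ in turn, we see that $P^{(j)}(H)$ is a mock modular form of weight $3-\frac j2$ and depth $3-j$, with completion $\widehat C_j$. By Theorem \ref{identity}, the case $j=0$ is the assertion.
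\end{proof}

\begin{remark}
The denominators in $P$ cause no growth at the cusp. Indeed, $P(H)=C$, and the terms $q^{-1/8}$ cancel in $P'(H)$. The functions $P''(H)$ and $P'''(H)$ are multiples of $\eta^3H$ and $\eta^3$. All four are thus bounded as $v\to\infty$, and since $R\to0$, so are their completions.
\end{remark}

\end{document}
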